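\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\ii}{\mathbf i}
\newcommand{\mm}{\mathbf m}
\newcommand{\TT}{\mathcal T}
\newcommand{\KK}{\mathcal K}
\newcommand{\OO}{\mathcal O}
\newcommand{\Lm}{\mathcal L_{\mathbf m}}
\newcommand{\ka}{\kappa}
\newcommand{\om}{\varpi}
\newcommand{\wmax}{w_{\max}}
\newcommand{\nul}{\mathbf O}
\newcommand{\Gr}{\mathrm{Gr}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{example}{Example}

\begin{document}

\title[Standard monomials by division]
{Standard Monomials on Bott-Samelson Varieties of $GL(n)$:
a Proof by Division}
\author{Claude}
\date{Autonomous unpublished manuscript}

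\begin{abstract}
We give a short proof of the theorem of Lakshmibai and Magyar that the
standard monomials form a basis for the sections of a line bundle $\Lm$
on a Bott-Samelson variety of $GL(n)$. It covers every word and every
shape, in any characteristic and over $\ZZ$. The proof is an induction
on the number of columns, in which a section is divided by a square-free
minor. It uses no vanishing theorem, character formula, root operator
or straightening relation.
\end{abstract}

\maketitle

This paper gives a new proof of the Standard Monomial basis theorem of
Lakshmibai and Magyar \cite{LkMg} for the generalized Demazure modules of
type $A$. We obtain independence and spanning at once, from the Bruhat
decomposition, the Nullstellensatz, and the fact that a regular function
on a connected projective variety is constant.

Notations: $\FF$ is an algebraically closed field or $\ZZ$;
$G$ is $GL(n)$ or $SL(n)$ over $\FF$; $B\subset G$ is the upper triangular
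subgroup; $W=S_n$, with simple reflections $s_i=(i,i+1)$; and
$P_i=B\cup Bs_iB$ consists of the matrices in $G$ which vanish below the
diagonal, except possibly in position $(i+1,i)$. We write
$[k]=\{1,\dots,k\}$ and $[k,l]=\{k,\dots,l\}$.

A word $\ii=(i_1,\dots,i_l)$ with letters in $[n-1]$ defines the
Bott-Samelson variety
\begin{gather*}
Z_\ii=(P_{i_1}\times\dots\times P_{i_l})/B^l,\\
p\cdot b=(p_1b_1,\ b_1^{-1}p_2b_2,\ \dots,\ b_{l-1}^{-1}p_lb_l),
\end{gather*}
a tower of $\PP^1$-bundles. The subspaces $p_1\cdots p_j\FF^{i_j}$ give a map
$\mu$ from $Z_\ii$ to the product of Grassmannians
$\Gr(\ii)=\prod_j\Gr(i_j,\FF^n)$. For a sequence $\mm=(m_1,\dots,m_l)$ of
non-negative integers, let $\OO(\mm)$ be the line bundle of degree $m_j$ on
the $j$th factor, and put $\Lm=\mu^*\OO(\mm)$. The theorem says that certain
products of Pl\"ucker coordinates form a basis of $H^0(Z_\ii,\Lm)$.

The method can be seen already for $G=GL(3)$, $\ii=(1,2,1)$, $\mm=(0,0,1)$.
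A section is a function $\phi$ on $P_1\times P_2\times P_1$, and it turns out
to depend only on the product $g=p_1p_2p_3$. The standard monomials are the
entries $g_{11},g_{21},g_{31}$. Suppose that, by subtracting multiples of the
first two, we have made $\phi$ vanish on $P_1\times P_2\times B$. Then $\phi$
vanishes on $P_1\times B\times P_1$ as well, because
$P_1BP_1\subset P_1P_2B$. These two sets make up the zero locus of
\[
g_{31}=(p_1)_{33}\,(p_2)_{32}\,(p_3)_{21},
\]
a polynomial with no repeated factor. So $\phi/g_{31}$ is a regular function
on $Z_\ii$, that is, a constant. The general proof repeats this step. The
divisor is always a minor of a product $p_1\cdots p_k$. It has degree at most
one in every matrix entry, so it never has a repeated factor.

Section 1 recalls the definitions and the two theorems of \cite{LkMg}.
Section 2 proves the basis theorem, Theorem 1. Section 3, which is not needed
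for this, deduces the description of standard tableaux by root operators,
Theorem 2, from the same recursion.

In \cite{LkMg}, spanning comes from a dimension count, which rests on
Theorem 2 and on the vanishing theorems and Demazure character formula of
Kumar and Mathieu \cite{Ku,Mt}. Here the character formula is a corollary.
Lakshmibai, Littelmann and Magyar \cite{LLM} treat groups of arbitrary type
by the path model, again with a dimension argument, and recover the
vanishing theorems. Our argument is special to type $A$ and says nothing
about higher cohomology. For Schubert varieties, Reiner and Shimozono
\cite{RS} and Lax \cite{Lx} have elementary proofs by straightening. These
concern the span of the products of minors, and a separate theorem is needed
to identify that span with the space of all sections.

Several of our ingredients are old. Restricting to a subvariety and cancelling
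an extremal Pl\"ucker coordinate is the classical way to prove independence
\cite{LMS}, \cite[\S3.2]{LkMg}; Lax does it without unions of subvarieties,
as we do. The reducedness of the zero scheme of that coordinate on a
Grassmannian Schubert variety is the classical Pieri formula; see \cite{Sd}.
Our filtration is a relative of the one by which Littelmann and Seshadri
\cite{LtSd} deduce the Chevalley formula of \cite{FL,PR} from Standard
Monomial Theory. Lemma 1 is due to Deodhar \cite{De}. It is used in
\cite[Lemma 11]{LLM}, and the recursion in it appears in \cite[\S4.1]{Ba}.
Lemma 2(i) is a form of \cite[Lemma 3]{LkMg}, with the same proof, and the
connectedness of fibers in Lemma 3 is well known. All the lemmas are proved
below. The step we have not seen elsewhere is to divide in the polynomial
ring of the entries of the $p_j$ (Lemma 4), where reducedness is evident.
This makes the classical argument for independence prove spanning as well.

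\section{Definitions and main results}

The definitions in this section are those of \cite{LkMg}. The word $\ii$ is
fixed throughout, and need not be reduced.

\subsection{Tableaux}
A \emph{column} of size $i$ is an $i$-element subset of $[n]$, written as an
increasing sequence. The group $W$ acts on columns, and columns of equal size
are partially ordered entry by entry. The smallest is $\om_i=(1,\dots,i)$.

Given $\mm$, let $N=|\mm|=m_1+\dots+m_l$, and let $k_1\le\dots\le k_N$ be the
sequence in which each $k\in[l]$ occurs $m_k$ times. A \emph{tableau of shape}
$(\ii,\mm)$ is a concatenation $\tau=\ka_1\star\dots\star\ka_N$, where $\ka_a$
is a column of size $i_{k_a}$. For $\mm=0$ there is only the empty tableau.

\subsection{Standard tableaux}
We call a subset $J=\{j_1<\dots<j_r\}\subseteq[l]$ a \emph{subword}, and put
$w(J)=s_{i_{j_1}}\cdots s_{i_{j_r}}$. The subword is \emph{reduced} if $w(J)$
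has length $r$.

\begin{definition}
A \emph{lifting} of $\tau=\ka_1\star\dots\star\ka_N$ in $J$ is a chain
$J\supseteq K_1\supseteq\dots\supseteq K_N$ such that, for each $a$,
\[
K_a\cap[k_a]\ \text{ is reduced}\qquad\text{and}\qquad
\ka_a=w(K_a\cap[k_a])\,\om_{i_{k_a}}.
\]
Let $\TT(J,\mm)$ be the set of tableaux of shape $(\ii,\mm)$ with a lifting in
$J$. The \emph{standard} tableaux are the elements of
$\TT(\ii,\mm)=\TT([l],\mm)$.
\end{definition}

\subsection{The basis}
For a subword $J$, let $Q_j=P_{i_j}$ if $j\in J$ and $Q_j=B$ otherwise. Put
\[
Y_J=Q_1\times\dots\times Q_l,\qquad Z_J=Y_J/B^l\subseteq Z_\ii,\qquad
H(J,\mm)=H^0(Z_J,\Lm).
\]
The bundle $Y_J\to Z_J$ is locally trivial, and $\Lm$ is the line bundle
associated to a character of $B^l$. Thus $H(J,\mm)$ is the space of regular
functions $\phi$ on $Y_J$ with
\begin{equation}\label{equiv}
\phi(p\cdot b)=\phi(p)\prod_{j=1}^l\om_{i_j}(b_j)^{m_j}
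\qquad(p\in Y_J,\ b\in B^l).
\end{equation}
Here $\om_i$ also denotes the product of the first $i$ diagonal entries of a
triangular matrix.

For a column $\ka$ of size $i$, let $\Delta_\ka(g)$ be the minor of $g\in G$ on
the rows $\ka$ and the first $i$ columns. Every tableau of shape $(\ii,\mm)$
gives an element of $H(J,\mm)$:
\[
\Delta_\tau(p)=\prod_{a=1}^N\Delta_{\ka_a}(p_1p_2\cdots p_{k_a}).
\]

\begin{theorem}[Lakshmibai-Magyar]
For every $J$ and $\mm$, the monomials $\Delta_\tau$ with $\tau\in\TT(J,\mm)$
form an $\FF$-basis of $H^0(Z_J,\Lm)$. In particular, the standard monomials
form a basis of $H^0(Z_\ii,\Lm)$.
\end{theorem}

\subsection{Root operators}
Fix $i\in[n-1]$. Read a tableau as a sequence of integers, regard each $i$ as
an opening bracket and each $i+1$ as a closing bracket, and match the brackets
in the usual way. The unmatched brackets form a subsequence $(i+1)^a\,i^b$.
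If $b>0$, the Lascoux-Sch\"utzenberger operator $f_i$ changes the first
unmatched $i$ into $i+1$. If $b=0$, it is undefined. For a set $A$ of tableaux,
let $\Lambda_iA$ be the set of all $f_i^c\tau$ which are defined, where
$\tau\in A$ and $c\ge0$. Write $\ka^{\star m}$ for the concatenation of $m$
copies of $\ka$.

\begin{theorem}[Lakshmibai-Magyar]
\[
\TT(\ii,\mm)=\Lambda_{i_1}\bigl(\om_{i_1}^{\star m_1}\star
\Lambda_{i_2}\bigl(\om_{i_2}^{\star m_2}\star\cdots
\Lambda_{i_l}\{\om_{i_l}^{\star m_l}\}\cdots\bigr)\bigr).
\]
\end{theorem}

Let $x^\tau$ be the product of the variables $x_r$ over all entries $r$ of
$\tau$. On polynomials, let
$\Lambda_ih=(x_ih-x_{i+1}s_ih)/(x_i-x_{i+1})$ and $\om_i=x_1\cdots x_i$.
The surjectivity and the Demazure formula in the next statement are inputs to
the proof in \cite{LkMg}.

\begin{corollary}
The map $\mu^*\colon H^0(\Gr(\ii),\OO(\mm))\to H^0(Z_\ii,\Lm)$ is onto, and the
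character of the dual of $H^0(Z_\ii,\Lm)$ is
\[
\sum_{\tau\in\TT(\ii,\mm)}x^\tau=
\Lambda_{i_1}\bigl(\om_{i_1}^{m_1}\Lambda_{i_2}\bigl(\om_{i_2}^{m_2}\cdots
\Lambda_{i_l}(\om_{i_l}^{m_l})\cdots\bigr)\bigr).
\]
\end{corollary}

\section{Proof of Theorem 1}

We sort the tableaux by their first column, and then filter the sections in
the same way. The groups $SL(n)$ and $GL(n)$ give the same $Z_J$, $\Lm$ and
$\Delta_\tau$, so we take $G=GL(n)$. Until \S2.5, $\FF$ is an algebraically
closed field.

\subsection{Bruhat order}
For a simple reflection $s$, write $s\circ w=\max(w,sw)$ in the Bruhat order.
We quote the following textbook facts; see \cite[Ch.~2]{BB} and
\cite[\S\S28--29]{Hu}.
\begin{itemize}
\item[(A)] $v\le s\circ w$ if and only if $\min(v,sv)\le w$
(the lifting property).
\item[(B)] If $v\le w$, then $v\om_i\le w\om_i$.
\item[(C)] $G=\bigsqcup_{v\in W}BvB$ and $P_ivB=BvB\cup Bs_ivB$.
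If $v<vs_i$, then $vBs_iB\subseteq Bvs_iB$.
\end{itemize}

Define $\wmax(\emptyset)=e$, and $\wmax(J)=s_{i_j}\circ\wmax(J-\{j\})$ for
$j=\min J$. If $J$ is reduced, then $\wmax(J)=w(J)$. By (A) and induction on
$|J|$,
\begin{equation}\label{sub}
\{v\mid v\le\wmax(J)\}=\{w(K)\mid K\subseteq J\}
=\{w(K)\mid K\subseteq J\text{ reduced}\}.
\end{equation}
By (C), the set $Q_1\cdots Q_k$ is the union of the $Bw(K)B$ for
$K\subseteq J\cap[k]$. Hence
\begin{equation}\label{prod}
Q_1\cdots Q_k=\bigsqcup_{v\le\wmax(J\cap[k])}BvB.
\end{equation}

\begin{lemma}[Deodhar]
Let $w\in W$, and let $\ka$ be a column of size $i$. The set
$\{v\le w\mid v\om_i=\ka\}$, if non-empty, has a greatest element $w_\ka$.
If it is empty, write $w_\ka=\nul$, where $\nul$ is a formal symbol below all
of $W$ with $s\circ\nul=\nul$. Then for every simple reflection $s$,
\[
(s\circ w)_\ka=\begin{cases}
w_\ka&\text{if }s\ka>\ka,\\
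s\circ(w_{s\ka})&\text{if }s\ka\le\ka.
\end{cases}
\]
\end{lemma}

\begin{proof}
Existence is clear for $w=e$. So it suffices to assume existence for $w$ and
all $\ka$, and to show that the formula gives the greatest element for
$s\circ w$. Let $v\om_i=\ka$ and $u=\min(v,sv)$. By (B),
$u\om_i=\min(\ka,s\ka)$.

If $s\ka>\ka$, then $u=v$, and (A) says that $v\le s\circ w$ exactly when
$v\le w$. If $s\ka\le\ka$, then $u\om_i=s\ka$, and (A) gives
\[
v\le s\circ w\iff u\le w\iff u\le w_{s\ka}\iff v\le s\circ(w_{s\ka}).
\]
Unless it is $\nul$, the element $s\circ(w_{s\ka})$ carries $\om_i$ to
$\max(s\ka,\ka)=\ka$, by (B).
\end{proof}

\subsection{Recursion for tableaux}
Let $\mm\ne0$, and let $k$ be the first index with $m_k>0$. Let $\mm'$ be $\mm$
with $m_k$ lowered by one, and put
\[
w=\wmax(J\cap[k]),\qquad \KK=\{v\om_{i_k}\mid v\le w\}.
\]
For each $\ka\in\KK$, use \eqref{sub} to choose $J_\ka\subseteq J$ such that
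\[
J_\ka\cap[k]\ \text{ is a reduced word for }w_\ka,\qquad
J_\ka\cap[k+1,l]=J\cap[k+1,l].
\]

\begin{lemma}
{\rm(i)} If $I,I'$ are subwords with $I\cap[k+1,l]\subseteq I'$ and
$\wmax(I\cap[k])\le\wmax(I'\cap[k])$, then
$\TT(I,\mm')\subseteq\TT(I',\mm')$.

{\rm(ii)} We have
\[
\TT(J,\mm)=\bigsqcup_{\ka\in\KK}\ka\star\TT(J_\ka,\mm').
\]
\end{lemma}

\begin{proof}
(i) Let $K_1\supseteq K_2\supseteq\cdots$ be a lifting in $I$ of a tableau of
shape $(\ii,\mm')$. All the positions $k_a$ are at least $k$, so $K_a\cap[k]$
is an initial segment of a reduced word, and is reduced. By \eqref{sub}, the
products $v_a=w(K_a\cap[k])$ satisfy
$\wmax(I'\cap[k])\ge v_1\ge v_2\ge\cdots$. By \eqref{sub} again, there are
reduced subwords $I'\cap[k]\supseteq K'_1\supseteq K'_2\supseteq\cdots$ with
$w(K'_a)=v_a$. Replace the part $K_a\cap[k]$ of $K_a$ by $K'_a$. This changes
neither the product nor the number of letters of $K_a\cap[k_a]$, so we get a
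lifting of the same tableau in $I'$.

(ii) Placing $J_\ka$ in front of a lifting of $\sigma$ in $J_\ka$ gives a
lifting of $\ka\star\sigma$ in $J$. Conversely, let
$K_1\supseteq K_2\supseteq\cdots$ be a lifting of $\ka\star\sigma$ in $J$.
Then $v=w(K_1\cap[k])$ satisfies $v\le w$ and $v\om_{i_k}=\ka$. So $\ka\in\KK$
and $v\le w_\ka$, and (i) gives
$\sigma\in\TT(K_1,\mm')\subseteq\TT(J_\ka,\mm')$.
\end{proof}

\begin{example}
For $\ii=(1,2,1)$ and $\mm=(1,1,1)$, two steps of the recursion give the
following table. It lists the 13 standard tableaux of the introductory example
of \cite{LkMg}.
\[
\begin{array}{l|ccccc}
\text{first two columns}&1\star12&1\star13&2\star12&2\star13&2\star23\\
\text{remaining subword}&\{3\}&\{2,3\}&\{1,3\}&\{2,3\}&\{1,2,3\}\\
\text{choices of last column}&1,2&1,2,3&1,2&1,2,3&1,2,3
\end{array}
\]
\end{example}

\subsection{Two lemmas on functions}

\begin{lemma}
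Let $m_1=\dots=m_{k-1}=0$ and $\phi\in H(J,\mm)$. Then $\phi(p)$ depends only
on the product $p_1\cdots p_k$ and on $p_{k+1},\dots,p_l$.
\end{lemma}

\begin{proof}
Consider the multiplication maps of projective varieties
\[
\pi_r\colon(Q_1\times\dots\times Q_r)/B^r\to G/B,
\]
where $\pi_0$ is the inclusion of the point $B/B$. For $g\in G$ and $r\ge1$, put
$F_r(g)=\pi_{r-1}^{-1}(gQ_r/B)$. Appending $p_r=(p_1\cdots p_{r-1})^{-1}g$
identifies $F_r(g)$ with the fiber $\pi_r^{-1}(gB)$.

We show by induction on $r$ that the non-empty fibers of $\pi_r$ are connected.
This is clear for $r=0$. For $r\ge1$, let $C$ be the intersection of $gQ_r/B$
with the image of $\pi_{r-1}$, and assume $C\neq\emptyset$. If $Q_r=B$, then
$C$ is a point. If $Q_r=P_i$, write $gP_i=bvP_i$ with $b\in B$ and $v<vs_i$.
By (C), the line $gP_i/B$ has one point in $BvB/B$ and all its other points in
$Bvs_iB/B$. So by \eqref{prod}, $C$ is that point or the whole line. In every
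case $F_r(g)\to C$ is a closed surjection with connected fibers onto a
connected space. Hence $F_r(g)$ is connected.

Now fix $g$ and $p_{k+1},\dots,p_l$. By \eqref{equiv}, the expression
\[
\phi\bigl(p_1,\dots,p_{k-1},\,(p_1\cdots p_{k-1})^{-1}g,\,
p_{k+1},\dots,p_l\bigr)
\]
is invariant under $B^{k-1}$. It therefore defines a regular function on the
connected projective variety $F_k(g)$, and is constant.
\end{proof}

\begin{lemma}
Let $I$ be a subword and $\ka$ a column, and suppose that
$D(p)=\Delta_\ka(p_1\cdots p_k)$ is not identically zero on $Y_I$. Then a
regular function on $Y_I$ which vanishes wherever $D$ does is divisible by $D$
in $\FF[Y_I]$.
\end{lemma}

\begin{proof}
Let $R$ be the polynomial ring in those entries of $p_1,\dots,p_l$ which are
not required to be zero on $Y_I$. Then $\FF[Y_I]$ is the localization of $R$
at $\prod_j\det p_j$. By the Cauchy-Binet formula, $D$ is a sum of products of
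one minor from each of $p_1,\dots,p_k$. So $D$ has degree at most one in each
variable, and no square of a non-constant polynomial divides it. Hence $D$
generates a radical ideal in $R$, and therefore in $\FF[Y_I]$. The
Nullstellensatz now gives the result.
\end{proof}

\subsection{Recursion for sections}
We prove Theorem 1 for all $J$ by induction on $|\mm|$. If $\mm=0$, then
$H(J,\mm)$ consists of the constants, and the only monomial is $1$.

Let $\mm\ne0$, and keep the notation of \S2.2. Choose a total order $\prec$ on
$\KK$ refining the order on columns. For $\ka\in\KK$ put
\[
Y_\ka=Y_{J_\ka}\subseteq Y_J,\qquad D_\ka(p)=\Delta_\ka(p_1\cdots p_k).
\]
If $p\in Y_J$, then by \eqref{prod} we have $p_1\cdots p_k\in BvB$ for a unique
$v\le w$. Define $c(p)=v\om_{i_k}\in\KK$.

\smallskip\noindent
(a) \emph{The function $D_\ka$ vanishes on $Y_\lambda$ for all
$\lambda\prec\ka$. It is not identically zero on $Y_\ka$, and each of its zeros
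$p\in Y_\ka$ has $c(p)\prec\ka$.}

Indeed, $B$ acts triangularly on the coordinate basis of
$\bigwedge^{i_k}\FF^n$. So $D_\ka(p)\ne0$ if $\ka=c(p)$, and $D_\ka(p)=0$
unless $\ka\le c(p)$. By \eqref{prod} and (B), for each $\lambda\in\KK$ we have
$c(p)\le\lambda$ on $Y_\lambda$, with equality at some point. The three claims
follow.

\smallskip\noindent
(b) \emph{If $\phi\in H(J,\mm)$ vanishes on $Y_\ka$, then it vanishes at every
$p\in Y_J$ with $c(p)=\ka$.}

Indeed, for such a point Lemma 1 gives $p_1\cdots p_k\in BvB$ with
$v\le w_\ka$. By \eqref{prod} for $J_\ka$, there is a point
$(q_1,\dots,q_k,p_{k+1},\dots,p_l)\in Y_\ka$ with
$q_1\cdots q_k=p_1\cdots p_k$. By Lemma 3, $\phi$ takes the same value there
as at $p$.

\smallskip\noindent
(c) Define
\[
H_\ka=\{\phi\in H(J,\mm)\mid \phi=0\text{ on }Y_\lambda
\text{ for all }\lambda\prec\ka\},
\]
and let $H_\ka^+$ be the subspace of $H_\ka$ vanishing on $Y_\ka$ too. The
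first $H_\ka$ is all of $H(J,\mm)$. For the last $\ka$ we have $H_\ka^+=0$ by
(b), and for any other, $H_\ka^+$ is the next space in the list. So $H(J,\mm)$
is filtered with quotients $H_\ka/H_\ka^+$.

Let $\phi\in H_\ka$. By (a) and (b), $\phi$ vanishes at every zero of $D_\ka$
in $Y_\ka$. By Lemma 4, $\phi=D_\ka\phi'$ on $Y_\ka$ for a unique regular
function $\phi'$. Since $D_\ka(p\cdot b)=D_\ka(p)\,\om_{i_k}(b_k)$ and $Y_\ka$
is irreducible, $\phi'$ satisfies \eqref{equiv} for $\mm'$. Thus
$\phi\mapsto\phi'$ induces an injective linear map
\[
H_\ka/H_\ka^+\longrightarrow H(J_\ka,\mm').
\]
For $\sigma\in\TT(J_\ka,\mm')$, the monomial
$\Delta_{\ka\star\sigma}=D_\ka\Delta_\sigma$ lies in $H_\ka$ by (a), and it
maps to $\Delta_\sigma$. By induction these images form a basis of
$H(J_\ka,\mm')$. So the $\Delta_{\ka\star\sigma}$ give a basis of
$H_\ka/H_\ka^+$. As $\ka$ runs over $\KK$ they form a basis of $H(J,\mm)$,
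which by Lemma 2(ii) is indexed by $\TT(J,\mm)$. This proves Theorem 1 over
an algebraically closed field.

\subsection{Integer coefficients}
Let $\FF=\ZZ$ and $M=H^0(Z_J,\Lm)$. The scheme $Z_J$ is flat over $\ZZ$, so $M$
is torsion-free. By flat base change and the theorem over $\overline{\QQ}$, the
$\Delta_\tau$ with $\tau\in\TT(J,\mm)$ form a basis of $M\otimes\QQ$. Given
$\phi\in M$, take the least $d\ge1$ such that $d\phi=\sum a_\tau\Delta_\tau$
with integers $a_\tau$. Suppose a prime $q$ divides $d$. Then
$\sum a_\tau\Delta_\tau=0$ over an algebraically closed field of characteristic
$q$, so $q$ divides every $a_\tau$ by \S2.4. Cancelling $q$ contradicts the
choice of $d$. Hence $d=1$, and Theorem 1 holds over $\ZZ$. \qed

\section{Proof of Theorem 2}

\subsection{Strings}
The operator $f_i$ does not alter the matching of brackets. It and its inverse
preserve the shape, because a column containing both $i$ and $i+1$ has them
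matched with each other. So the tableaux of a given shape fall into disjoint
\emph{$i$-strings} $\sigma_0,\dots,\sigma_r$, where $\sigma_a=f_i^a\sigma_0$
has unmatched part $(i+1)^a\,i^{r-a}$. We call $\sigma_0$ the \emph{head}.

As in \cite{LkMg}, a set $A$ has the \emph{head-string property} for $i$ if its
intersection with each $i$-string is empty, the head alone, or the whole
string. (For Demazure crystals this property is due to Kashiwara \cite{Ka}.)
In that case $\Lambda_iA$ is the union of the strings which meet $A$.

The bracket rule shows what happens when a column $\ka$ is placed in front of
a string $\sigma_0,\dots,\sigma_r$. If $s_i\ka=\ka$, the tableaux
$\ka\star\sigma_a$ again form a string. If $\ka<\lambda=s_i\ka$, then $\ka$
contains $i$ but not $i+1$, and the tableaux $\ka\star\sigma_a$ and
$\lambda\star\sigma_a$ form a long and a short string:
\begin{equation}\label{two}
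\ka\star\sigma_0,\ \lambda\star\sigma_0,\ \lambda\star\sigma_1,\ \dots,\
\lambda\star\sigma_r
\qquad\text{and}\qquad
\ka\star\sigma_1,\ \dots,\ \ka\star\sigma_r.
\end{equation}
The short one is absent if $r=0$.

\subsection{Adding a letter}

\begin{proposition}
Let $m_1=\dots=m_{j-1}=0$, $J\subseteq[j+1,l]$, $J^+=\{j\}\cup J$ and $i=i_j$.
Then $\TT(J,\mm)$ has the head-string property for $i$, and
\[
\TT(J^+,\mm)=\Lambda_i\TT(J,\mm).
\]
\end{proposition}

\begin{proof}
We use induction on $|\mm|$, the case $\mm=0$ being clear. Take $k\ge j$,
$\mm'$ and $w$ as in \S2.2, and let $s=s_i$. Then
$\wmax(J^+\cap[k])=s\circ w$.

For $v\le s\circ w$, put $\TT_v=\TT(I,\mm')$, where $I\subseteq J^+$ agrees with
$J$ on $[k+1,l]$ and $\wmax(I\cap[k])=v$. Put $\TT_\nul=\emptyset$. By
Lemma 2(i), $\TT_v$ does not depend on the choice of $I$, and it increases with
$v$. If $v\le w$ we may choose $I\subseteq J$, so by induction
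\begin{equation}\label{ind}
\TT_v\text{ has the head-string property and }
\TT_{s\circ v}=\Lambda_i\TT_v\qquad(v\le w).
\end{equation}
By Lemma 2(ii), with $\ka$ running over all columns of size $i_k$,
\[
\TT(J,\mm)=\bigsqcup_\ka\ka\star\TT_{w_\ka},\qquad
\TT(J^+,\mm)=\bigsqcup_\ka\ka\star\TT_{(s\circ w)_\ka}.
\]
Along an $i$-string the first column stays within one orbit of $s$. We compare
the parts of these two sets belonging to each orbit.

\smallskip\noindent
(a) Suppose $s\ka=\ka$, and let $A=\TT_{w_\ka}$. By Lemma 1 and \eqref{ind},
the two parts are $\ka\star A$ and $\ka\star\Lambda_iA$. Both claims follow,
since prefixing $\ka$ takes strings to strings.

\smallskip\noindent
(b) Suppose $\ka<\lambda=s\ka$, and let $A=\TT_{w_\ka}$ and
$C=\TT_{w_\lambda}$. By Lemma 1 and \eqref{ind}, the two parts are
\[
(\ka\star A)\sqcup(\lambda\star C)\qquad\text{and}\qquad
(\ka\star A)\sqcup(\lambda\star\Lambda_iA).
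\]
By (B) we have $s\circ w_\lambda=w_\lambda$, so $C$ is a union of whole strings
by \eqref{ind}. Also $w_\lambda\le(s\circ w)_\lambda=s\circ w_\ka$, so
$C\subseteq\Lambda_iA$.

Take a string $\sigma_0,\dots,\sigma_r$ of shape $(\ii,\mm')$. If $A$ misses
it, then both parts miss both strings in \eqref{two}. Otherwise $A$ contains
$\sigma_0$, and either all or none of $\sigma_1,\dots,\sigma_r$. Then the first
part meets the long string in its head or in the whole string, while the second
part contains the whole of it. The short string lies in both parts or misses
both. This proves both claims.
\end{proof}

\begin{proof}[Proof of Theorem 2 and the Corollary]
Let $\mm^{(j)}=(0,\dots,0,m_j,\dots,m_l)$ and $S_j=\TT([j,l],\mm^{(j)})$. Thus
$S_1=\TT(\ii,\mm)$, and $S_{l+1}$ consists of the empty tableau. Applying
Lemma 2(ii) $m_j$ times, with $w=e$, gives
$\TT([j+1,l],\mm^{(j)})=\om_{i_j}^{\star m_j}\star S_{j+1}$. By the
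Proposition, this set has the head-string property for $i_j$, and
\[
S_j=\Lambda_{i_j}\bigl(\om_{i_j}^{\star m_j}\star S_{j+1}\bigr).
\]
This proves Theorem 2.

For an $i$-string $\sigma_0,\dots,\sigma_r$, the monomial $x^{\sigma_a}$ is
$x_i^{r-a}x_{i+1}^a$ times an $s_i$-invariant monomial independent of $a$. So
the polynomial operator $\Lambda_i$ sends both $x^{\sigma_0}$ and
$\sum_ax^{\sigma_a}$ to $\sum_ax^{\sigma_a}$. Hence
\[
\sum_{\tau\in S_j}x^\tau=
\Lambda_{i_j}\Bigl(\om_{i_j}^{m_j}\sum_{\tau\in S_{j+1}}x^\tau\Bigr).
\]
Each $\Delta_\tau$ lies in the image of $\mu^*$, and is a weight vector with
dual weight $x^\tau$. The Corollary now follows from Theorem 1.
\end{proof}

\end{document}
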